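\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\def\R{\mathbb{R}}
\def\Tc{\mathcal{T}}
\def\Pc{\mathcal{P}}
\def\Qc{\mathcal{Q}}
\def\Nc{\mathcal{N}}
\def\u{\mathbf{u}}
\def\v{\mathbf{v}}
\def\n{\mathbf{n}}
\def\V{\mathbf{V}}
\def\s{\sigma}
\def\Gd{\Gamma_D}
\def\Gn{\Gamma_N}
\def\dv{\nabla\cdot}
\def\Ki{K^{-1}}

\begin{document}
\title{Higher order mixed finite element methods as symmetric multipoint flux schemes with one pressure per cell}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the standard mixed finite element method of any order is exactly a cell-centered multipoint flux scheme with one pressure unknown per cell. No quadrature or change of spaces is needed, and the grid is only assumed to be shape regular and quasi-uniform. The pressure matrix is symmetric and spectrally equivalent to the two-point flux matrix, uniformly in the mesh size and the permeability contrast. The stencil radius is independent of the mesh size and the permeability, and its growth with the order is optimal up to a logarithm. We also show that in three dimensions optimal accuracy is possible with vertex neighbors only. On logically Cartesian hexahedral grids, with nonplanar faces and no $h^2$-parallelepiped condition, we construct a symmetric positive definite multipoint flux method of order $k$ with $\lceil (k+1)^2/4\rceil$ pressures per cell. For $k=1$ it is a symmetric 27-point scheme. Both results depend on a suitable choice of the pressure unknowns, and we show that cell averages cannot replace it.
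\end{abstract}

\section{Introduction.}
Mixed finite element (MFE) methods \cite{BBF} give conservative Darcy velocities of any order and cope well with discontinuous tensors, but they lead to saddle point systems. Reservoir simulators use a different structure: there is one pressure per cell, each equation is the mass balance of a cell, and each flux is an explicit combination of nearby pressures. Multipoint flux approximations (MPFA) \cite{Aav,Dro} have this structure. A long line of work has asked how much of MFE theory can be retained within it. Hybridization \cite{AB} gives a positive definite system, but its unknowns live on the faces and their number grows with the order.

One approach modifies the mixed method by quadrature. The multipoint flux mixed finite element (MFMFE) methods of \cite{WY,IWY} are symmetric and first order accurate. Ambartsumyan, Khattatov, Lee, and Yotov \cite{AKLY} reached every order $k$ on quadrilaterals and hexahedra, with $k^d$ pressures per cell, and Egger and Radu \cite{ER} reached second order on hybrid grids. In the analysis of these methods, quadrilaterals and hexahedra must be within $O(h^2)$ of parallelograms and parallelepipeds. The variants for rough grids \cite{KW,WXY} are nonsymmetric and need a coercivity condition. Symmetric lowest order schemes with a small stencil have been built from harmonic averaging points \cite{AEH,EGH}, under assumptions on the position of these points.

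A second approach leaves the mixed method unchanged and eliminates the fluxes exactly. This has been done for the lowest order Raviart--Thomas element on simplices \cite{YAC,Voh,VW}. The construction of Vohral\'ik and Wohlmuth \cite{VW} takes as unknowns the values of a reconstructed pressure at chosen points. Its solvability and definiteness depend on local matrices that can degenerate. We know of no such reduction for higher order elements on general grids.

In this paper we give an unconditional result for each approach. Theorem~\ref{thm:exact} shows that \emph{every} standard mixed method, of any order, is exactly a symmetric positive definite MPFA scheme with one pressure per cell and a bounded stencil. The unknown in a cell is a weighted mean of its face pressures. The matrix is equivalent to the two-point flux matrix, with constants independent of the jumps of the permeability. Since the scheme returns the mixed solution itself, all error estimates for the mixed method apply to it. Merely lowering the number of unknowns would be easy, by static condensation on macroelements. The point is that each cell keeps its own pressure and its own mass balance.

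The stencil in that theorem is wide, and by Proposition~\ref{prop:radius} it must be wide at high order. Our second result, Theorems~\ref{thm:stencil}, \ref{thm:vel}, and \ref{thm:pres}, replaces exact equivalence by optimal accuracy and obtains the stencil of the MPFA O-method. It gives a symmetric method of order $k$ on all shape regular, quasi-uniform, logically Cartesian hexahedral grids, with $\lceil (k+1)^2/4\rceil$ pressures per cell. For $k=1$ this is a 27-point scheme that is both symmetric and convergent on rough grids. For $k=3$ it has 4 pressures per cell, against 27 in \cite{AKLY}. Proposition~\ref{prop:blind} shows that no stencil fixed in advance gives consistent fluxes on all such grids if the unknowns are cell averages.

Several ingredients are borrowed. Least squares reconstruction from cell values is used in \cite{LMSY}, the reduced count of local polynomial solutions underlies Trefftz methods \cite{LS}, and Section~\ref{sec:vertex} uses the mortar framework of \cite{ACWY}. We choose the unknowns by maximizing determinants, as is done for Fekete points. The dimension count in Lemma~\ref{lem:obs} is in the spirit of the arguments for harmonic functions of polynomial growth \cite{Kle}. The results are theoretical. We do not track the constants or the cost of choosing the unknowns, and we report no computations.

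Section 2 contains the notation and two algebraic lemmas, and Section 3 the exact reduction. The vertex stencil method is defined in Section 4. Its velocity and pressure errors are estimated in Sections 5 and 6. Section 7 gives the two lower bounds.

\section{Choice of the pressure unknowns.}
\subsection{Preliminaries.}
Let $\Omega\subset\R^d$, $d=2,3$, be a bounded connected Lipschitz domain, let $f\in L^2(\Omega)$, and let $K$ be a bounded, symmetric, uniformly positive definite tensor. The model problem is
\begin{equation}\label{pde}
\u=-K\nabla p,\quad \dv\u=f \ \text{ in }\Omega,\qquad p=g\ \text{ on }\Gd,\qquad \u\cdot\n=0\ \text{ on }\Gn .
\end{equation}
Let $\Tc_h$ be a conforming grid of $\Omega$ such that $\Gd$ is a nonempty union of faces. Each cell is $E=F_E(\hat E)$, where $\hat E$ is the reference simplex or $[0,1]^d$, and $F_E$ is affine or multilinear. Our only geometric assumption is shape regularity and quasi-uniformity:
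\begin{equation}\label{grid}
c\,h|\hat x-\hat y|\le |F_E(\hat x)-F_E(\hat y)|\le C\,h|\hat x-\hat y| .
\end{equation}
Two cells are neighbors if they share a face. The ball $B_r(E)$ is the set of cells reached from $E$ in at most $r$ steps between neighbors. By \eqref{grid} it has at most $C_Br^d$ cells for $r\ge1$. We write $a\sim b$ if $ca\le b\le Ca$.

Each face $\s$ has a fixed unit normal, outward on $\partial\Omega$. For $Q\in\R^{\Tc_h}$ let $[Q]_\s=Q_E-Q_{E'}$ if the normal points from $E$ to $E'$, and $[Q]_\s=Q_E$ on the boundary. Given face fluxes $F_\s$, let $F_{E,\s}=\pm F_\s$ be the flux out of $E$. Then
$\sum_\s F_\s[Q]_\s=\sum_EQ_E\sum_{\s\subset\partial E}F_{E,\s}$.

\subsection{Two algebraic lemmas.}
The first lemma turns local functionals into fluxes.

\begin{lemma}\label{lem:tree}
Let $\omega$ be a connected set of cells and $\phi$ a linear functional on $\R^\omega$. If $\phi(1)=0$, then $\phi(Q)=\sum_\s\phi_\s[Q]_\s$, where $\s$ runs over faces between two cells of $\omega$. If a cell of $\omega$ has a face on $\Gd$, the same holds for every $\phi$, with this face added. The $\phi_\s$ are linear in $\phi$, and $|\phi_\s|\le\sup_{|Q|_\infty\le1}|\phi(Q)|$.
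\end{lemma}
\begin{proof}
Take a spanning tree of $\omega$, rooted in the second case at the cell with the Dirichlet face. For a face of the tree, let $\pm\phi_\s$ be the value of $\phi$ on the indicator of the subtree that it cuts off. For the Dirichlet face let $\phi_\s=\phi(1)$.
\end{proof}

The second lemma selects the unknowns for many overlapping patches at once. Consider finitely many \emph{observations} $i$, each with a parameter $x_i$ in a cube or simplex $X_i$ of dimension at most $n$. Consider also finitely many \emph{patches}. Each patch carries
\begin{itemize}
\item a finite dimensional space $Y$ with a positive definite quadratic form $J^0$;
\item for some of the observations $i$, functionals $\ell_{i,x}$ on $Y$ that are polynomials of degree at most $n$ in $x\in X_i$;
\item at most $n$ nonzero linear \emph{test functionals} on $Y$.
\end{itemize}
Assume that each observation occurs in at most $n$ patches. Given the parameters, define on each patch
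\[
\ell_i=\ell_{i,x_i},\qquad J=J^0+\sum_i\ell_i^2,\qquad t(e)=\sup_{v\ne0}\frac{e(v)^2}{J(v)},\qquad t_i=\max_{x\in X_i}t(\ell_{i,x}).
\]

\begin{lemma}\label{lem:select}
There are a constant $C_0=C_0(n)$ and parameters $x_i$ with the following property. On every patch, if $t_i\ge C_0$, there is $v_i\in Y$ such that for all test functionals $e$
\begin{equation}\label{dual}
\ell_i(v_i)=1,\qquad J^0(v_i)+\sum_{j\ne i}\ell_j(v_i)^2\le \frac{C_0}{t_i},\qquad e(v_i)^2\le C_0\frac{t(e)}{t_i}.
\end{equation}
\end{lemma}
\begin{proof}
On each patch consider the positive numbers $\det J$, computed in a fixed basis, and $t(e)\det J$, one for each test functional. Choose the parameters to maximize the product of all these numbers over all patches.

Fix a patch and an observation $i$, and put $\ell=\ell_i$ and $J'=J-\ell^2$. Let $|\cdot|$ and $\langle\cdot,\cdot\rangle$ be the norm and inner product on functionals dual to $J'$, and let $|e\wedge\beta|^2=|e|^2|\beta|^2-\langle e,\beta\rangle^2$. If $\ell$ is replaced by $\beta=\ell_{i,x}$, the rank one update formulas give
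\begin{equation}\label{update}
\det J=(1+|\beta|^2)\det J',\qquad t(e)\det J=(|e|^2+|e\wedge\beta|^2)\det J'.
\end{equation}
Thus at most $n(n+1)$ factors of the product depend on $x_i$, and they are positive polynomials of degree at most $2n$. A product of nonzero polynomials is nonzero. By compactness, such factors therefore satisfy $\max\prod_l q_l\ge c\prod_l\max q_l$ on $X_i$, with $c=c(n)>0$. Hence each factor is, at the chosen $x_i$, at least $c$ times its maximum over $X_i$.

Let $s=\max_x|\ell_{i,x}|^2\ge t_i$ and suppose that $t_i\ge2/c$. The first factor in \eqref{update} gives $|\ell|^2\ge cs/2\ge1$. The second gives, for every $\beta=\ell_{i,x}$,
\[
|e|^2+|e\wedge\beta|^2\le c^{-1}(1+|\ell|^2)\,t(e).
\]
The triangle inequality for sines of angles reads $|e|\,|\ell\wedge\beta|\le|\ell|\,|e\wedge\beta|+|\beta|\,|e\wedge\ell|$. Therefore
\[
|e|^2(1+|\ell|^2)\,t(\beta)=|e|^2\big(|\beta|^2+|\ell\wedge\beta|^2\big)\le Cs\,(1+|\ell|^2)\,t(e),
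\]
so that $|e|^2t_i\le C|\ell|^2t(e)$. Let $v_i$ be the $J'$-Riesz representative of $\ell/|\ell|^2$. Then $\ell(v_i)=1$, $J'(v_i)=|\ell|^{-2}$, and $e(v_i)^2\le|e|^2/|\ell|^2$. This proves \eqref{dual}.
\end{proof}

We will apply the lemma to semidefinite forms $J^0$ by adding $\varepsilon$ times a fixed positive definite form. The resulting inequalities will be uniform in $\varepsilon$. The parameters range over a compact set, so the inequalities persist for $\varepsilon=0$ at a limit point of the parameters. We do not repeat this step below.

\section{Exact reduction of the mixed method.}\label{sec:exact}
\subsection{The hybridized method.}
Let $\V_h\times W_h$ be the Raviart--Thomas or Brezzi--Douglas--Marini spaces of any order, mapped by the Piola transformation. Let $(\u_h,p_h)$ be the MFE solution of \eqref{pde}, with exact integration. Choose $\kappa_E>0$ and $\gamma\ge1$ such that
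\begin{equation}\label{kappa}
\kappa_E|\xi|^2\le h^{d-2}K(x)\xi\cdot\xi\le\gamma\kappa_E|\xi|^2,\qquad x\in E,\ \xi\in\R^d .
\end{equation}
The ratios $\kappa_E/\kappa_{E'}$ are arbitrary. In this section, constants depend only on \eqref{grid}, $\gamma$, and the reference spaces.

We recall the hybrid form of the method \cite{AB,BBF}. On each face the multiplier lies in the reference space of normal traces. We identify it with the vector $\lambda_\s$ of its values in a Lagrange basis $\{\varphi_l\}$. The vector $\lambda_E$ collects the values on $\partial E$ and has length at most $M$. Given $\lambda$ and $f$, define $(\u,p)$ in the local spaces of each cell by
\begin{equation}\label{local}
(\Ki\u,\v)_E-(p,\dv\v)_E=-\langle\lambda,\v\cdot\n\rangle_{\partial E},\qquad(\dv\u,w)_E=(f,w)_E ,
\end{equation}
for all local $\v$ and $w$. The residual on a face is the vector
\[
\rho_\s(\lambda,f)=\Big(-\sum_{E\supset\s}\langle\u|_E\cdot\n_E,\varphi_l\rangle_\s\Big)_l .
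\]
Let $g_h$ be the $L^2$-projection of $g$ on the reference faces. There is a unique $\lambda_h$ with $\lambda_h=g_h$ on $\Gd$ and $\rho_\s(\lambda_h,f)=0$ on all other faces. For this multiplier, \eqref{local} returns $(\u_h,p_h)$.

Let $\u(\lambda)$ be the velocity in \eqref{local} for $f=0$, and let $a_E(\lambda,\mu)=(\Ki\u(\lambda),\u(\mu))_E=-\langle\u(\lambda)\cdot\n,\mu\rangle_{\partial E}$. Then
\begin{equation}\label{energy}
\sum_\s\rho_\s(\lambda,0)\cdot\mu_\s=\sum_Ea_E(\lambda,\mu),\qquad a_E(\lambda,\lambda)\sim\kappa_E\min_{c\in\R}|\lambda_E-c|^2 .
\end{equation}
To see the equivalence, note that $a_E(\lambda,\lambda)$ is the supremum of $\langle\lambda,\v\cdot\n\rangle_{\partial E}^2/(\Ki\v,\v)_E$ over the divergence free local $\v$. The Piola map preserves the numerator, and the denominator is equivalent to $\kappa_E^{-1}\|\hat\v\|^2$. On $\hat E$, every normal trace with zero total flux belongs to a divergence free field, so the supremum vanishes only for constant $\lambda$.

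Order the cells by $\kappa_E$, breaking ties arbitrarily. The \emph{owner} $E_\s$ of a face is the largest cell containing it, and $\kappa_\s=\kappa_{E_\s}$. A cell is a \emph{peak} if it is larger than all its neighbors.

\subsection{Local recovery of the multipliers.}
The unknown of a cell will be $P_E=\alpha_E\cdot\lambda_E$, where $\alpha_E$ has nonnegative entries with sum one. On a ball $B=B_r(E_0)$ consider the multipliers on the faces of its cells, and define
\begin{equation}\label{JB}
J_B(\lambda;P,f)=\sum_\s\kappa_\s^{-1}|\rho_\s(\lambda,f)|^2+\sum_{E\in B}\kappa_E(\alpha_E\cdot\lambda_E-P_E)^2 .
\end{equation}
The first sum is over the faces not on $\Gd$ that belong only to cells of $B$. For $\lambda$ vanishing on $\Gd$, write
\[
J(\lambda)=J_B(\lambda;0,0)=J^0(\lambda)+\sum_{E\in B}\ell_E(\lambda)^2,\qquad\ell_E(\lambda)=\kappa_E^{1/2}\alpha_E\cdot\lambda_E .
\]
Let $\|\lambda\|_E=\kappa_E^{1/2}|\lambda_E|_\infty$ and $\|\lambda\|_U^2=\sum_{E\in U}\|\lambda\|_E^2$. Let $\partial U$ be the set of cells outside $U$ with a neighbor in $U$.

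\begin{lemma}\label{lem:dirichlet}
For any weights, any $U\subset B_{r-1}(E_0)$, and any $\lambda$ vanishing on $\Gd$,
\begin{equation}\label{stab}
\|\lambda\|_U^2\le C\Big(J^0(\lambda)+\|\lambda\|_{\partial U}^2+\sum_{\text{peaks }E\in U}\ell_E(\lambda)^2\Big),
\end{equation}
where $C$ may also depend on the number of cells in $U$.
\end{lemma}
\begin{proof}
Let $\mu=\lambda$ on the faces owned by cells of $U$, and $\mu=0$ elsewhere. By \eqref{energy},
\[
\sum_{E\in U}a_E(\lambda,\lambda)=\sum_\s\rho_\s(\lambda,0)\cdot\mu_\s+\sum_{E\in U}a_E(\lambda,\lambda-\mu)-\sum_{E\in\partial U}a_E(\lambda,\mu).
\]
The owner of a face has the larger weight $\kappa$. Hence $\|\lambda-\mu\|_E\le\|\lambda\|_{\partial U}$ for $E\in U$, and $\|\mu\|_E\le\|\lambda\|_U$ for $E\in\partial U$. It follows that
\[
\sum_{E\in U}a_E(\lambda,\lambda)\le C\big(J^0(\lambda)^{1/2}+\|\lambda\|_{\partial U}\big)\|\lambda\|_U .
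\]
Next, by \eqref{energy}, $\|\lambda\|_E\le Ca_E(\lambda,\lambda)^{1/2}+|\lambda$-term$|$, where the last term may be taken to be $|\ell_E(\lambda)|$, or $\|\lambda\|_{E'}$ for any larger neighbor $E'$. Starting from a cell of $U$, move to larger neighbors until a peak or a cell of $\partial U$ is reached. This gives
\[
\|\lambda\|_U^2\le C\Big(\sum_{E\in U}a_E(\lambda,\lambda)+\|\lambda\|^2_{\partial U}+\sum_{\text{peaks }E\in U}\ell_E(\lambda)^2\Big),
\]
and Young's inequality completes the proof.
\end{proof}

The next lemma is the main step. A local solution is controlled by boundary data, whereas the observations fill the volume. A set of cells on which the observations fail must therefore grow exponentially, and the grid has no room for that.

\begin{lemma}\label{lem:obs}
There is $r\le CM\log M$, with $C$ depending only on \eqref{grid}, and there are weights $\alpha_E$ such that on every ball $B_r(E_0)$
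\begin{equation}\label{obs}
\|\lambda\|_{E_0}^2\le C\,J(\lambda)\qquad\text{for all $\lambda$ vanishing on }\Gd .
\end{equation}
\end{lemma}
\begin{proof}
Let $\theta=1/((2d+1)M)$, and let $r$ be the smallest positive even integer with $(1+\theta)^{r/2}>C_Br^d$. Then $r\le CM\log M$. Apply Lemma~\ref{lem:select} with the balls of radius $r$ as patches, the cells as observations, and the weights as parameters. The test functionals are the entries of $\kappa_E^{1/2}\lambda_E$, $E\in B$, that are not on $\Gd$. Then $t_E=\sup\|\lambda\|_E^2/J(\lambda)$.

Fix $B=B_r(E_0)$, with $|B|$ cells, and a large number $G\ge C_0$. The constants below do not depend on $G$. Suppose that $t_{E_0}>G^{|B|+1}$. For some $t\in\{1,G,\dots,G^{|B|}\}$, none of the $t_E$ lies in $(t,Gt]$. Put
\[
S=\{E\in B:\ t_E>Gt\},\qquad s_j=|S\cap B_j(E_0)| ,
\]
so that $s_0=1$ and $t_E\le t$ outside $S$. For $E\in S$, Lemma~\ref{lem:select} gives $v_E$ with
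\begin{equation}\label{vE}
\ell_E(v_E)=1,\qquad J^0(v_E)+\sum_{E'\ne E}\ell_{E'}(v_E)^2\le C/G,\qquad\|v_E\|_{E'}^2\le C/G\quad(E'\in B\setminus S).
\end{equation}

Let $1\le j\le r-1$ and $U=B_j(E_0)$. Let $D_j$ be the set of cells in $S\cap U$ that are not peaks. We claim that
\begin{equation}\label{count}
|D_j|\le M(s_{j+1}-s_j).
\end{equation}
Otherwise there is a combination $\lambda=\sum_{E\in D_j}c_Ev_E$, with $\sum c_E^2=1$, that vanishes on all faces of the $s_{j+1}-s_j$ cells of $S\cap\partial U$. By \eqref{vE}, the right side of \eqref{stab} is at most $C/G$. Hence $\ell_E(\lambda)^2\le\|\lambda\|_E^2\le C/G$ for $E\in D_j$. But $\ell_E(\lambda)=c_E+O(G^{-1/2})$ by \eqref{vE}, which is impossible for large $G$. This proves \eqref{count}.

Every $E\in S\cap B_{r-1}(E_0)$ has a neighbor in $S$. Indeed, otherwise \eqref{stab} with $U=\{E\}$ gives $t_E\le Ct$, which is false for large $G$. Two neighbors cannot both be peaks. So each cell of $S\cap B_{j-1}(E_0)$ belongs to $D_j$ or has a neighbor in $D_j$, and $s_{j-1}\le(2d+1)|D_j|$. With \eqref{count} this yields
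\[
s_{j+1}\ge s_j+\theta s_{j-1}\ge(1+\theta)s_{j-1}.
\]
Thus $s_r\ge(1+\theta)^{r/2}>C_Br^d$, a contradiction. Therefore $t_{E_0}\le G^{|B|+1}$, which is \eqref{obs}.
\end{proof}

\subsection{Reduction to a pressure system and its stencil.}
The two-point flux form associated with \eqref{kappa} is
\[
T(Q,Q)=\sum_{\s=E\cap E'}\min(\kappa_E,\kappa_{E'})[Q]_\s^2+\sum_{\s\subset\Gd}\kappa_\s[Q]_\s^2 .
\]
The minimum is within a factor of two of the usual harmonic mean.

\begin{theorem}\label{thm:exact}
There are a radius $R\le CM\log M$, with $C$ depending only on \eqref{grid}, weights $\alpha_E$ independent of $f$ and $g$, and fluxes $F_\s(P)$, zero on $\Gn$, with the following properties.
\begin{enumerate}
\item[(a)] $F_\s(P)$ is a linear function of $P\in\R^{\Tc_h}$, $f$, and $g$ in the cells within distance $R$ of a cell containing $\s$.
\item[(b)] The matrix $A$ of the finite volume system
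\begin{equation}\label{fv}
\sum_{\s\subset\partial E}F_{E,\s}(P)=\int_Ef,\qquad E\in\Tc_h,
\end{equation}
is symmetric, and $A(Q,Q)\sim T(Q,Q)$ with constants independent of $h$ and of the $\kappa_E$.
\item[(c)] The solution of \eqref{fv} is $P_E=\alpha_E\cdot\lambda_{h,E}$, and it satisfies $F_\s(P)=\int_\s\u_h\cdot\n$. On each cell $E$, the mixed solution $(\u_h,p_h)$ is a linear function of $P$, $f$, and $g$ in $B_R(E)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $r$ and the weights from Lemma~\ref{lem:obs}, and let $R=2r+2$. Given $P$, define $\lambda(P)=g_h$ on $\Gd$. On any other face $\s$, let $\lambda(P)$ be the value on $\s$ of a minimizer of \eqref{JB} on $B_r(E_\s)$, subject to $\lambda=g_h$ on $\Gd$. This value is unique by \eqref{obs}. Write $LP$ for $\lambda(P)$ when $f=g=0$. Put
\[
\rho_\s=\rho_\s(\lambda(P),f),\qquad\eta_E=\kappa_E\big(P_E-\alpha_E\cdot\lambda(P)_E\big),
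\]
and consider the system
\begin{equation}\label{gal}
\sum_{\s\not\subset\Gd}\rho_\s\cdot(LQ)_\s+\sum_E\eta_E\big(Q_E-\alpha_E\cdot(LQ)_E\big)=0\qquad\forall Q\in\R^{\Tc_h}.
\end{equation}
By \eqref{energy}, its matrix is the symmetric form
\[
A(P,Q)=\sum_Ea_E(LP,LQ)+\sum_E\kappa_E\big(P_E-\alpha_E\cdot(LP)_E\big)\big(Q_E-\alpha_E\cdot(LQ)_E\big).
\]

\emph{Spectral equivalence.} By \eqref{energy}, $A(Q,Q)\sim\sum_E\|LQ-Q_E\|_E^2$. The two cells at a face see the same multiplier, and $LQ=0$ on $\Gd$. Hence $T(Q,Q)\le CA(Q,Q)$.

For the converse, let $IQ$ be the multiplier that is zero on $\Gd$ and equals the constant $Q_{E_\s}$ on every other face $\s$. By the definition of the owner, $\|IQ-Q_E\|_E^2$ is bounded by the terms of $T(Q,Q)$ on $\partial E$. Also $\kappa_\s^{-1}|\rho_\s(IQ,0)|^2\le C\sum_{E\supset\s}\|IQ-Q_E\|_E^2$. Therefore $J_B(IQ;Q,0)\le CT_B$, where $T_B$ is the part of $T(Q,Q)$ on the faces of cells in $B$. A minimizer $\lambda^*$ of $J_B(\cdot\,;Q,0)$ satisfies $J(\lambda^*-IQ)\le J_B(IQ;Q,0)$, by orthogonality. Now \eqref{obs} gives $\kappa_\s|(LQ-IQ)_\s|^2\le CT_{B_r(E_\s)}$. The balls have bounded overlap, so $A(Q,Q)\le CT(Q,Q)$.

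\emph{Exactness.} Let $P_E=\alpha_E\cdot\lambda_{h,E}$. Then every functional \eqref{JB} vanishes at $\lambda_h$, so $\lambda(P)=\lambda_h$. All $\rho_\s$ and $\eta_E$ in \eqref{gal} vanish, and $P$ is the unique solution of \eqref{gal}. The pair $(\u_h,p_h)$ on $E$ follows from \eqref{local} and involves only $B_{r+1}(E)$.

\emph{Conservative form.} For arbitrary $P$, compute the velocity from \eqref{local} with $\lambda(P)$ and $f$. Let $F^0_\s$ be its flux through $\s$, taken from the cell that is not the owner if $\s$ is interior, and from the only cell if $\s\subset\Gd$. Let $F^0_\s=0$ on $\Gn$. The local velocities satisfy the mass balance of their cells, and $\sum_l\varphi_l=1$. Hence
\[
\sum_EQ_E\Big(\sum_{\s\subset\partial E}F^0_{E,\s}-\int_Ef\Big)=\sum_{\s\not\subset\Gd}\rho_\s\cdot(IQ)_\s .
\]
The left side of \eqref{gal} exceeds this by the sum of the terms
\[
\rho_\s\cdot(LQ-IQ)_\s\qquad\text{and}\qquad\eta_E\big(Q_E-\alpha_E\cdot(LQ)_E\big).
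\]
These are functionals of $Q$ on $B_r(E_\s)$ and $B_{r+1}(E)$, respectively. Each vanishes on constants unless its ball has a Dirichlet face. Apply Lemma~\ref{lem:tree} to each of them, and add the resulting coefficients to $F^0$. This defines $F$, and \eqref{gal} becomes \eqref{fv}. The added coefficients are linear in $\rho_\s$ and $\eta_E$, which involve only $B_{r+2}(E_\s)$ and $B_{r+1}(E)$. This proves (a). They vanish at the solution, which completes (c).
\end{proof}

\begin{remark}
The radius $R$ does not depend on $K$ at all, and $K$ need only be measurable within the cells. The ratio $\gamma$ enters only the constants in (b). The radius given by the proof is much too large for computation, which is the reason for the next section.
\end{remark}

\section{A symmetric method with a vertex stencil.}\label{sec:vertex}
\subsection{Interaction regions and spaces.}
In Sections 4--6, $d=3$, $h\le1$, and the grid is hexahedral and logically Cartesian. Its vertices are indexed by integer triples $a$ with $0\le a_j\le n_j$, where $n_j\ge2$. We assume that $K\ge k_0I$ and $\|K\|_{W^{1,\infty}(E)}\le k_1$ on every cell, so $K$ may jump across every face. Fix $k\ge1$ and put
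\[
N=(k+1)^2,\qquad m=\lceil N/4\rceil .
\]
Constants may now depend on $k$, $k_0$, $k_1$, $\Omega$, $\Gd$, and \eqref{grid}.

Halving the reference cube in each direction splits every cell into eight subcells. The \emph{interaction region} $D_a$ is the union of the subcells at the vertex $a$. For an edge $e$ with endpoints $a,b$, let $\Sigma_e=\partial D_a\cap\partial D_b$, and let $\Sigma=\bigcup_e\Sigma_e$. The surface $\Sigma_e$ lies in the cells that contain $e$.

Let $a^*_j=\min(\max(a_j,1),n_j-1)$, and let $\omega_a$ be the eight cells at $a^*$. For an edge $e$, shift in the same way the two indices that are constant along $e$, and let $\omega_e$ be the four cells around the shifted edge. The shifts matter only on the boundary. In all cases $\omega_e$ includes the cells that contain $e$, and
\begin{equation}\label{incl}
\omega_e\subset\omega_a\qquad\text{for both endpoints $a$ of $e$.}
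\end{equation}

From now on $\V_h\times W_h$ denotes the Raviart--Thomas pair of index $k$ on the grid of subcells, with $\v\cdot\n=0$ on $\Gn$. Its reference spaces are $\Qc^{k+1,k,k}\times\Qc^{k,k+1,k}\times\Qc^{k,k,k+1}$ and $\Qc^k$, where the superscripts are the degrees in each variable. Let $\V_a\times W_a$ be the restrictions to $D_a$. The inverse Piola map multiplies the first component by a vector in $\Qc^{2,1,1}$, and similarly for the others. Hence on every subcell the velocities contain $(\Pc^{k-1})^3$ and the pressures contain $\Pc^k$, where $\Pc^k$ denotes total degree $k$.

Let $\Pi$ be the canonical interpolant onto $\V_h$, and let $\pi_h$ be the projection onto $W_h$ that is $L^2$-orthogonal on the reference cube. We use the standard properties \cite{BBF}
\[
(\dv(\u-\Pi\u),w)=0\quad(w\in W_h),\qquad(p-\pi_hp,\dv\v)=0\quad(\v\in\V_a),
\]
and the uniform inf-sup condition for $\V_h\times W_h$; see also \cite[Section 4.1]{AKLY}. By scaling and the polynomial inclusions, on each subcell and for $1\le j\le k$,
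\begin{equation}\label{approx}
\|\u-\Pi\u\|+h\|\dv(\u-\Pi\u)\|\le Ch^j|\u|_j,\qquad\|p-\pi_hp\|+h^{3/2}\|p-\pi_hp\|_\infty\le Ch^{j+1}|p|_{j+1}.
\end{equation}

\subsection{The nodes.}
Each cell $E$ has $m$ nodes $x\in F_E([\frac14,\frac34]^3)$, and the unknowns are pressures $P_x$ at these nodes. For $v$ of class $\Pc^k$ on each cell of $\omega_e$, define
\begin{align*}
J_e(v;P,f)={}&h^2\sum_{E\in\omega_e}\|\dv K\nabla v+f\|_E^2+\sum_\s\Big(h^{-1}\|[v]\|_\s^2+h\|[K\nabla v\cdot\n]\|_\s^2\Big)\\
&+h\sum_{x\in\omega_e}(v(x)-P_x)^2 ,
\end{align*}
where $\s$ runs over the four faces between cells of $\omega_e$, and $[\cdot]$ is the jump.

\begin{lemma}\label{lem:nodes}
The nodes can be chosen so that $h^{-2}\|v\|^2_{\omega_e}\le CJ_e(v;0,0)$ for all $e$ and $v$.
\end{lemma}
\begin{proof}
Rescale to $h=1$, write $\|\cdot\|=\|\cdot\|_{\omega_e}$, and let $J^0$ be $J_e(\cdot\,;0,0)$ without the nodal terms. We first study the kernel $Z$ of $J^0$.

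Let $w\ne0$ be a polynomial with $\dv K\nabla w=0$ in a cell, and let $w_j$ be its lowest order homogeneous part at a point $x_0$ of the closed cell. Since $K$ is Lipschitz, the terms of order $j-2$ give $K(x_0):\nabla^2w_j=0$. The homogeneous solutions of degree $j$ form a space of dimension $2j+1$. Filtering by the order of vanishing at $x_0$, we see that the solutions in $\Pc^k$ form a space of dimension at most $\sum_{j\le k}(2j+1)=N$.

Suppose now that $v\in Z$ vanishes on one cell and equals $w\ne0$ on a neighbor. The jump conditions give $w=0$ and $\nabla w=0$ on the common face. Take $x_0$ inside this face. Then $w_j$ and $\nabla w_j$ vanish on the tangent plane $\{s=0\}$, so $w_j=s^iq$ with $i\ge2$ and $q$ not divisible by $s$. But then
\[
K(x_0):\nabla^2w_j=i(i-1)\big(K(x_0)\nabla s\cdot\nabla s\big)s^{i-2}q+O(s^{i-1})\ne0 ,
\]
a contradiction. Hence restriction to any one cell is injective on $Z$, and $\dim Z\le N$.

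These facts have uniform versions:
\begin{enumerate}
\item[(i)] $\|v\|^2\le C(J^0(v)+\|v\|_E^2)$ for each $E\in\omega_e$;
\item[(ii)] $\|v\|^2\le CJ^0(v)$ on a subspace of codimension at most $N$.
\end{enumerate}
Indeed, every sequence of rescaled patches has a subsequence along which the vertices converge, up to translation, and the tensors $K\circ F_E$ converge uniformly and weakly-$*$ in $W^{1,\infty}$. Along it, limits of functions with $J^0\to0$ belong to the kernel for the limit patch. Failure of (i) would give a nonzero element of that kernel vanishing on a cell. Failure of (ii) would give $N+1$ orthonormal elements.

Apply Lemma~\ref{lem:select} with the patches $\omega_e$, the nodes as observations, and the coordinates in an $L^2$-orthonormal basis as test functionals. On a patch let $J=J_e(\cdot\,;0,0)$ and $\tau=\sup\|v\|^2/J(v)$. By (i) and equivalence of norms on polynomials, $\tau\le C(1+t_i)$ for every node $i$. If $\tau$ is large, \eqref{dual} therefore gives functions $v_1,\dots,v_{4m}$ with
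\[
v_i(x_i)=1,\qquad J^0(v_i)+\sum_{j\ne i}v_i(x_j)^2\le C/\tau,\qquad\|v_i\|\le C .
\]
Choose also $v_0$ with $\|v_0\|=1$ and $J(v_0)=1/\tau$. Since $4m+1>N$, some combination $w=\sum_{i=0}^{4m}c_iv_i$ with $\sum c_i^2=1$ lies in the subspace of (ii). Then $\|w\|\le C\tau^{-1/2}$. Evaluation at the nodes gives $|c_i|\le C\tau^{-1/2}$ for $i\ge1$. Consequently $|c_0|=\|c_0v_0\|\le C\tau^{-1/2}$ as well, and so $\tau\le C$.
\end{proof}

\subsection{Definition of the method.}
Fix such nodes, and attach each one to a subcell that contains it. Given $P$, let $\lambda$ on $\Sigma_e$ be the trace of the minimizer of $J_e(\cdot\,;P,f)$. On each interaction region, let $(\u_h,p_h)\in\V_a\times W_a$ solve
\begin{equation}\label{region}
\begin{aligned}
(\Ki\u_h,\v)-(p_h,\dv\v)&=-\langle\lambda,\v\cdot\n\rangle_{\partial D_a\cap\Sigma}-\langle g,\v\cdot\n\rangle_{\partial D_a\cap\Gd},&&\v\in\V_a,\\
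(\dv\u_h,w)&=(f,w),&&w\in W_a .
\end{aligned}
\end{equation}
Every subcell has a face on $\Sigma$. So the divergence can be prescribed on one subcell at a time, and $\V_a\times W_a$ has inf-sup constant at least $c/h$ with respect to the $L^2$-norms. Thus \eqref{region} is uniquely solvable, and for $g=0$
\begin{equation}\label{regstab}
\|\u_h\|_{D_a}+h^{-1}\|p_h\|_{D_a}\le C\big(h^{-1/2}\|\lambda\|_{\partial D_a\cap\Sigma}+h\|f\|_{D_a}\big).
\end{equation}
The normal component of $\u_h$ is continuous across the faces of $\Tc_h$. On $\Sigma$, let $[\u_h\cdot\n]$ be the sum of the two outward normal components. Write $\lambda_Q,\u_Q,p_Q$ for the functions obtained from nodal values $Q$ with $f=g=0$. The method is to find $P$ such that
\begin{equation}\label{method}
-\langle[\u_h\cdot\n],\lambda_Q\rangle_\Sigma+h\sum_x\big(P_x-p_h(x)\big)\big(Q_x-p_Q(x)\big)=0\qquad\forall Q .
\end{equation}

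\subsection{Reduction to a pressure system and its stencil.}
Let $T_m(Q,Q)$ be $h$ times the sum of $(Q_x-Q_y)^2$ over nodes in equal or neighboring cells, plus $h$ times the sum of $Q_x^2$ over nodes in cells with a Dirichlet face.

\begin{theorem}\label{thm:stencil}
The matrix $A$ of \eqref{method} is symmetric, satisfies $A(Q,Q)\sim T_m(Q,Q)$, and couples only cells that share a vertex. There are fluxes $F_\s(P)$, zero on $\Gn$, such that the equations \eqref{method} with cellwise constant $Q$ are the mass balances \eqref{fv}. Each $F_\s$ involves at most 18 cells, and for an interior face these are the cells that touch $\s$. For $k=1$, the method is therefore a symmetric positive definite 27-point MPFA scheme.
\end{theorem}
\begin{proof}
Testing the local problems for $Q$ with the divergence free field $\u_P$ gives
\[
A(P,Q)=\sum_a\Big((\Ki\u_P,\u_Q)_{D_a}+h\sum_{x\in D_a}(P_x-p_P(x))(Q_x-p_Q(x))\Big).
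\]
By \eqref{incl}, the term for $a$ involves only the nodes in $\omega_a$. By Lemma~\ref{lem:nodes} and \eqref{regstab}, $|\lambda_Q|$, $|p_Q|$, and $h^{-1/2}\|\u_Q\|_{D_a}$ are bounded on $D_a$ by $C\max_{x\in\omega_a}|Q_x|$. The term vanishes on constants unless $D_a$ has a subface on $\Gd$. This gives the symmetry, the stencil, and $A\le CT_m$.

For $\v\in\V_h$ the terms on $\Sigma$ in \eqref{region} cancel, so $(\Ki\u_Q,\v)=(p_Q,\dv\v)$. Integrate by parts on the reference cubes. Choose the interior and face moments of $\v$ to match $-\hat\nabla\hat p_Q$ and the jumps of $\hat p_Q$. By scaling,
\[
h\sum\|\hat\nabla\hat p_Q\|^2+h\sum\|[\hat p_Q]\|^2\le C\|\u_Q\|^2 ,
\]
where the sums run over the subcells and over their faces not on $\Gn$. Together with the nodal terms of $A$, this gives $T_m\le CA$.

Now let $Q$ be cellwise constant, and regard it also as a function on $\Omega$. The divergence theorem on the subcells gives $\int_{\partial E}\u_h\cdot\n-\int_Ef=-\int_{\Sigma\cap E}[\u_h\cdot\n]$. The left side of \eqref{method} is therefore
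\[
\sum_EQ_E\Big(\int_{\partial E}\u_h\cdot\n-\int_Ef\Big)+\sum_e\phi^e(Q)+\sum_a\phi^a(Q),
\]
where
\[
\phi^e(Q)=\langle[\u_h\cdot\n],Q-\lambda_Q\rangle_{\Sigma_e},\qquad\phi^a(Q)=h\sum_{x\in D_a}(P_x-p_h(x))(Q_x-p_Q(x)).
\]
The functional $\phi^e$ acts on $\omega_e$ and vanishes on constants. The functional $\phi^a$ acts on $\omega_a$ and vanishes on constants unless $a$ lies on a Dirichlet face. Apply Lemma~\ref{lem:tree}, with such a face in the exceptional case, and set
\begin{equation}\label{flux}
F_\s=\int_\s\u_h\cdot\n+\sum_e\phi^e_\s+\sum_a\phi^a_\s .
\end{equation}
This gives \eqref{fv}. The coefficients $\phi^e_\s$ depend on the data in $\omega_a\cup\omega_b$, where $a,b$ are the endpoints of $e$, and $\phi^a_\s$ depends on the data in $\omega_a$. A face between two cells of $\omega_a$ has $a^*$ as a vertex. So does an interior face that contains $a$. Hence an interior flux involves only the eight cells at each of its four vertices. A Dirichlet flux involves only the $\omega_a$ with $a\in\s$.
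\end{proof}

\begin{remark}
The count $4m\ge N$ is what makes the vertex stencil possible. For $k=1$, the four cells around an edge match the four coefficients of an affine function. The corresponding count fails in two dimensions, and we do not obtain a nine-point analogue. On an unstructured hexahedral grid one may take for $\omega_e$ any bounded connected set of cells that includes those around $e$ and has at least $N$ nodes. The estimates are proved in the same way, and the stencil grows only near edges with fewer than four cells.
\end{remark}

\section{Velocity error analysis.}
For the solution of \eqref{pde} and $1\le j\le k$, let
\[
\Nc_j^2=\sum_E\big(|p|_{j+1,E}^2+|\u|_{j,E}^2\big).
\]
Only this cellwise regularity is used. Let $\lambda^I,\u^I,p^I$ be the functions of Section 4.3 for the nodal values $P^I_x=p(x)$ and the data $f,g$.

\begin{lemma}\label{lem:interp}
For $1\le j\le k$, we have $\dv\u^I=\dv\Pi\u$ on every subcell, and
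\[
h^{-1/2}\|p-\lambda^I\|_\Sigma+\|\u^I-\Pi\u\|+\Big(h\sum_x(p(x)-p^I(x))^2\Big)^{1/2}\le Ch^j\Nc_j .
\]
\end{lemma}
\begin{proof}
Let $q$ be a cellwise polynomial approximation of $p$ of degree $j$. The exact solution satisfies the equation and the jump conditions in $J_e$. The Bramble--Hilbert lemma, the trace inequality, and the embedding $H^2\subset C^0$ therefore give
\[
J_e(q;P^I,f)\le Ch^{2j}\sum_{E\in\omega_e}|p|^2_{j+1,E}.
\]
The minimizer $v$ satisfies $J_e(v-q;0,0)\le J_e(q;P^I,f)$, by orthogonality. Lemma~\ref{lem:nodes} and the trace inequality now give the bound on $p-\lambda^I$.

The fields $\u^I$ and $\Pi\u$ have the same divergence moments against $W_a$, hence the same divergence. For $\v\in\V_a$,
\[
(\Ki(\u-\u^I),\v)-(\pi_hp-p^I,\dv\v)=-\langle p-\lambda^I,\v\cdot\n\rangle_{\partial D_a\cap\Sigma}.
\]
Take $\v=\Pi\u-\u^I$, and then use the local inf-sup condition. With a discrete trace inequality we obtain
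\[
\|\u^I-\Pi\u\|_{D_a}+h^{-1}\|\pi_hp-p^I\|_{D_a}\le C\big(\|\u-\Pi\u\|_{D_a}+h^{-1/2}\|p-\lambda^I\|_{\partial D_a\cap\Sigma}\big).
\]
The lemma follows from \eqref{approx} and an inverse inequality at the nodes.
\end{proof}

\begin{theorem}\label{thm:vel}
The solution of \eqref{method} satisfies
\begin{equation}\label{velerr}
\|\u-\u_h\|+\Big(h^{-1}\sum_\s\Big|F_\s-\int_\s\u\cdot\n\Big|^2\Big)^{1/2}\le Ch^k\Nc_k .
\end{equation}
Moreover, a cellwise postprocessing gives an $H(\operatorname{div})$-conforming field $\tilde\u_h\in\V_h$ with face fluxes $F_\s$, with $\dv\tilde\u_h=\dv\Pi\u$, and with $\|\u-\tilde\u_h\|\le Ch^k\Nc_k$.
\end{theorem}
\begin{proof}
Let $Q=P^I-P$, so that $\u^I-\u_h=\u_Q$ and $p^I-p_h=p_Q$. By \eqref{method},
\[
A(Q,Q)=-\langle[\u^I\cdot\n],\lambda_Q\rangle_\Sigma+h\sum_x(p(x)-p^I(x))(Q_x-p_Q(x)).
\]
The field $\Pi\u$ has no normal jumps, and $\u^I-\Pi\u$ is divergence free on each $D_a$. Testing the local problems for $Q$ with this difference shows that the first term equals $(\Ki\u_Q,\u^I-\Pi\u)$. Lemma~\ref{lem:interp} gives $A(Q,Q)^{1/2}\le Ch^k\Nc_k$. Hence
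\begin{equation}\label{key}
\|\u_h-\Pi\u\|+h^{1/2}\|[\u_h\cdot\n]\|_\Sigma+\Big(h\sum_x(P_x-p_h(x))^2\Big)^{1/2}\le Ch^k\Nc_k ,
\end{equation}
where the second term is bounded by the first through a discrete trace inequality. This proves the bound on $\u-\u_h$.

For the fluxes, $\int_\s\u\cdot\n=\int_\s\Pi\u\cdot\n$. By Lemma~\ref{lem:tree}, the corrections in \eqref{flux} satisfy
\[
|\phi^e_\s|\le Ch\|[\u_h\cdot\n]\|_{\Sigma_e},\qquad|\phi^a_\s|\le Ch\sum_{x\in D_a}|P_x-p_h(x)| .
\]
Each face receives boundedly many corrections, so \eqref{key} gives \eqref{velerr}.

Finally, on a cell $E$ choose a field $\boldsymbol\delta$ in the broken Raviart--Thomas space on its subcells, with zero interior moments. Let its normal jumps on $\Sigma\cap E$ cancel those of $\u_h$. On each face $\s$ of $E$, let its reference normal trace be the constant with total flux $F_\s-\int_\s\u_h\cdot\n$. By \eqref{fv}, the divergence of $\boldsymbol\delta$ has integral zero over the subcells of $E$. It can therefore be removed by a conforming field with zero normal trace on $\partial E$. These operations take place on the fixed reference cube, so $\|\boldsymbol\delta\|\le Ch^k\Nc_k$ by scaling and the bounds above. Take $\tilde\u_h=\u_h+\boldsymbol\delta$.
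\end{proof}

In particular, for cellwise constant $K$ the velocity is exact whenever the pressure is a polynomial of degree $k$ on each cell.

\section{Error estimates for the pressure.}
For $\psi\in L^2(\Omega)$, let $z$ solve \eqref{pde} with $f=\psi$ and $g=0$. Elliptic regularity will mean that
\begin{equation}\label{reg}
\sum_E\|z\|_{2,E}^2\le C\|\psi\|^2 .
\end{equation}

\begin{theorem}\label{thm:pres}
The solution of \eqref{method} satisfies
\[
\|p-p_h\|+\Big(h^3\sum_x(p(x)-P_x)^2\Big)^{1/2}\le Ch^k\Nc_k .
\]
If \eqref{reg} holds, then $h^k$ can be replaced by $h^{k+1}$.
\end{theorem}
\begin{proof}
Let $\psi=\pi_hp-p_h$. By \eqref{approx}, \eqref{key}, and an inverse inequality, the left side is at most $C(\|\psi\|+h^{k+1}\Nc_k)$. Summing \eqref{region} over $a$ gives
\[
(\psi,\dv\v)=(\Ki(\u-\u_h),\v),\qquad\v\in\V_h .
\]
The inf-sup condition and \eqref{velerr} prove the first statement.

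For the second, take $\v=\Pi\boldsymbol\zeta$ with $\boldsymbol\zeta=-K\nabla z$, and integrate by parts on each $D_a$. Since $\dv\u_h=\dv\Pi\u$,
\[
\|\psi\|^2=(\Ki(\u-\u_h),\Pi\boldsymbol\zeta-\boldsymbol\zeta)+(\dv(\u-\Pi\u),z-\pi_hz)+\langle[\u_h\cdot\n],z\rangle_\Sigma .
\]
The first two terms are at most $Ch^{k+1}\Nc_k\|\psi\|$, by \eqref{approx}, \eqref{velerr}, and \eqref{reg}. With $Z_x=z(x)$, equation \eqref{method} turns the last term into
\[
\langle[\u_h\cdot\n],z-\lambda_Z\rangle_\Sigma+h\sum_x(P_x-p_h(x))(z(x)-p_Z(x)).
\]
Apply Lemma~\ref{lem:interp} to $z$ with $j=1$. That lemma uses the source $\psi$, whereas $\lambda_Z$ and $p_Z$ use the source zero. By Lemma~\ref{lem:nodes} and \eqref{regstab}, this changes the quantities in the lemma by at most $Ch\|\psi\|$. Thus
\[
h^{-1/2}\|z-\lambda_Z\|_\Sigma+\Big(h\sum_x(z(x)-p_Z(x))^2\Big)^{1/2}\le Ch\|\psi\| .
\]
Together with \eqref{key}, this gives $\|\psi\|\le Ch^{k+1}\Nc_k$.
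\end{proof}

\section{Lower bounds.}
For the Raviart--Thomas element of index $k$ on cubes, $M=2d(k+1)^{d-1}$. The next result shows that the radius in Theorem~\ref{thm:exact} is optimal up to the factor $\log M$.

\begin{proposition}\label{prop:radius}
Suppose that, for all grids of unit cubes and all constant tensors with eigenvalues in $[\frac12,1]$, the Raviart--Thomas velocity of index $k$ on each cell $E$ is a linear function of $f$, $g$, and one unknown per cell in $B_R(E)$. Then $2R+1\ge(k+1)^{d-1}$.
\end{proposition}
\begin{proof}
Take one row of $n=2R+3$ cubes along the first axis, with $f=0$ and $K=\operatorname{diag}(1,\delta,\dots,\delta)$. Let $\Gd$ consist of the two ends, with $g\in\Qc^k$ on the left end and $g=0$ on the right. Consider the map from $g$ to $\u_h\cdot\n$ on the left face of the middle cube.

Eliminating the transverse velocity components leaves a system that is affine in $\delta$. At $\delta=0$ it splits into uniquely solvable one-dimensional mixed problems, and the map is multiplication by $\pm1/n$. Its determinant is thus a nonzero rational function of $\delta$, and it is nonzero for some $\delta\in[\frac12,1]$. The map then has rank $(k+1)^{d-1}$. By assumption it factors through $2R+1$ unknowns.
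\end{proof}

The number of unknowns in Section~\ref{sec:vertex} is also of the right order. Suppose that a linear method computes the velocity in an interior cell from the unknowns of 27 cells, and is exact for harmonic polynomials of degree $k$. Their gradients form a space of dimension $N-1$, so $27m\ge N-1$.

Finally, the nodes cannot simply be placed at the centroids.

\begin{proposition}\label{prop:blind}
For every $r$ there is a periodic, logically Cartesian grid of convex hexahedra, with a face $\s$, such that the centroids of all cells within distance $r$ of a cell containing $\s$ lie in the plane $x_3=0$, while $\int_\s n_3\ne0$. Hence, for $K=I$, no formula for $F_\s$ in terms of the averages or centroid values in these cells is exact for all affine pressures.
\end{proposition}
\begin{proof}
Let $\xi(x_1)$ be piecewise linear with $\xi(i)=(-1)^i$ at the integers. For $|j|\le r+1$ put
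\[
\theta_j=\frac{j\pi}{8(r+1)},\qquad\zeta_j(x_1)=\sqrt3\,\xi(x_1)\cos\theta_j+\sin\theta_j .
\]
Since $\sqrt3\tan(\pi/8)<1$, we have $\zeta_j<\zeta_{j+1}$. The surfaces $x_3=\zeta_j(x_1)$ and the planes $x_1\in\mathbb Z$, $x_2\in\mathbb Z$ bound a band of convex cells. The top surface is a vertical translate of the bottom one, so the band repeats periodically.

Over each unit interval, $\int\xi=0$ and $\int\xi^2=\frac13$, so $\int\zeta_j^2=1$. The integral of $x_3$ over a cell of the band is $\frac12\int(\zeta_{j+1}^2-\zeta_j^2)=0$. Let $\s$ be a face on $x_3=\zeta_0$. The pressures $p=0$ and $p=x_3$ have the same averages and centroid values in the band, but their fluxes through $\s$ differ by one.
\end{proof}

For fixed $r$, the scaled copies of this grid satisfy \eqref{grid} uniformly in $h$. They are thus covered by Theorems~\ref{thm:exact} and \ref{thm:vel}, although no formula of radius $r$ based on cell averages is consistent on them.

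\begin{thebibliography}{99}\small
\bibitem{Aav} I. Aavatsmark. An introduction to multipoint flux approximations for quadrilateral grids. \emph{Comput. Geosci.}, 6:405--432, 2002.
\bibitem{AEH} L. Ag\'elas, R. Eymard, and R. Herbin. A nine-point finite volume scheme for the simulation of diffusion in heterogeneous media. \emph{C. R. Math. Acad. Sci. Paris}, 347:673--676, 2009.
\bibitem{AKLY} I. Ambartsumyan, E. Khattatov, J. J. Lee, and I. Yotov. Higher order multipoint flux mixed finite element methods on quadrilaterals and hexahedra. arXiv:1710.06742.
\bibitem{ACWY} T. Arbogast, L. C. Cowsar, M. F. Wheeler, and I. Yotov. Mixed finite element methods on nonmatching multiblock grids. \emph{SIAM J. Numer. Anal.}, 37:1295--1315, 2000.
\bibitem{AB} D. N. Arnold and F. Brezzi. Mixed and nonconforming finite element methods: implementation, postprocessing and error estimates. \emph{RAIRO Mod\'el. Math. Anal. Num\'er.}, 19:7--32, 1985.
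\bibitem{BBF} D. Boffi, F. Brezzi, and M. Fortin. \emph{Mixed Finite Element Methods and Applications}. Springer, 2013.
\bibitem{Dro} J. Droniou. Finite volume schemes for diffusion equations: introduction to and review of modern methods. \emph{Math. Models Methods Appl. Sci.}, 24:1575--1619, 2014.
\bibitem{ER} H. Egger and B. Radu. A second order multipoint flux mixed finite element method on hybrid meshes. arXiv:1812.03938.
\bibitem{EGH} R. Eymard, C. Guichard, and R. Herbin. Small-stencil 3D schemes for diffusive flows in porous media. \emph{ESAIM Math. Model. Numer. Anal.}, 46:265--290, 2012.
\bibitem{IWY} R. Ingram, M. F. Wheeler, and I. Yotov. A multipoint flux mixed finite element method on hexahedra. \emph{SIAM J. Numer. Anal.}, 48:1281--1312, 2010.
\bibitem{KW} R. A. Klausen and R. Winther. Robust convergence of multi point flux approximation on rough grids. \emph{Numer. Math.}, 104:317--337, 2006.
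\bibitem{Kle} B. Kleiner. A new proof of Gromov's theorem on groups of polynomial growth. \emph{J. Amer. Math. Soc.}, 23:815--829, 2010.
\bibitem{LS} C. Lehrenfeld and P. Stocker. Embedded Trefftz discontinuous Galerkin methods. \emph{Internat. J. Numer. Methods Engrg.}, 124:3637--3661, 2023.
\bibitem{LMSY} R. Li, P. Ming, Z. Sun, and Z. Yang. An arbitrary-order discontinuous Galerkin method with one unknown per element. arXiv:1803.00378.
\bibitem{Voh} M. Vohral\'ik. Equivalence between lowest-order mixed finite element and multi-point finite volume methods on simplicial meshes. \emph{ESAIM Math. Model. Numer. Anal.}, 40:367--391, 2006.
\bibitem{VW} M. Vohral\'ik and B. I. Wohlmuth. Mixed finite element methods: implementation with one unknown per element, local flux expressions, positivity, polygonal meshes, and relations to other methods. \emph{Math. Models Methods Appl. Sci.}, 23:803--838, 2013.
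\bibitem{WXY} M. F. Wheeler, G. Xue, and I. Yotov. A multipoint flux mixed finite element method on distorted quadrilaterals and hexahedra. \emph{Numer. Math.}, 121:165--204, 2012.
\bibitem{WY} M. F. Wheeler and I. Yotov. A multipoint flux mixed finite element method. \emph{SIAM J. Numer. Anal.}, 44:2082--2106, 2006.
\bibitem{YAC} A. Youn\`es, P. Ackerer, and G. Chavent. From mixed finite elements to finite volumes for elliptic PDEs in two and three dimensions. \emph{Internat. J. Numer. Methods Engrg.}, 59:365--388, 2004.
\end{thebibliography}
\end{document}
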